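# The Bakry–Émery dimension of long-range jump operators on $\mathbb Z^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spener, Weber and Zacher proved that a non-increasing jump kernel on $\mathbb Z$ with finite second moment satisfies $CD(0,d)$ for some finite $d$. We determine the optimal $d$, up to a factor depending only on $n$, for every radially non-increasing kernel on $\mathbb Z^n$. On $\mathbb Z$ this improves their bound exponentially. For $n\ge2$ a finite second moment is not sufficient, and we find the optimal moment condition. We also prove that a finite second moment is necessary for every symmetric kernel. This answers a question of those authors and settles their critical case $|j|^{-3}$.

## 1. Introduction

Let $\nu\neq0$ be a symmetric Lévy measure on $\mathbb R^n\setminus\{0\}$, and let
$$Lu(x)=\tfrac12\int\big(u(x+y)+u(x-y)-2u(x)\big)\,\nu(dy).$$
Our main case is $\nu(\{x\})=k(x)$ for a *kernel* $k$, meaning a non-zero, even, summable function $k:\mathbb Z^n\setminus\{0\}\to[0,\infty)$. Put
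$$\delta u(x,y)=u(x+y)-u(x)-u(y)+u(0),\qquad Q(u)=\iint(\delta u)^2\,d\nu\,d\nu .$$
As in [1, 2], the Bakry–Émery forms are
$$\Gamma(u)(0)=\tfrac12\int(u-u(0))^2\,d\nu,\qquad \Gamma_2(u)(0)=\tfrac14Q(u).$$
The condition $CD(\kappa,d)$ is $\Gamma_2(u)\ge\kappa\Gamma(u)+\frac1d(Lu)^2$. By translation invariance it suffices to check it at $0$. Test functions are $C_c^\infty$ functions plus constants; on the lattice these are the finitely supported functions plus constants. Let $d(\nu)$, or $d(k)$, be the least $d\in(0,\infty]$ for which $CD(0,d)$ holds.

### Previous results

For $n=1$, Spener, Weber and Zacher [1] proved the following. Here $|k|_1=\sum k(x)$ and $\mu_2=\sum|x|^2k(x)$.

* If $k$ is non-increasing on $\mathbb N$ and $\mu_2<\infty$, then $d(k)\le C|k|_1\mu_2/k(1)^2$ (Theorem 4.1, their main theorem).
* If $k$ has finite support, then $d(k)\le\#\operatorname{supp}k$ (Theorem 2.1).
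* $d(k)=\infty$ for $k=|j|^{-1-\beta}$ with $\beta<2$, and for kernels with sufficiently sparse unbounded support (Theorems 3.2 and 5.3).

They left open the case $\beta=2$, and asked whether $d(k)<\infty$ forces $\mu_2<\infty$. In [2] they showed that the fractional Laplacian on $\mathbb R^n$ satisfies no $CD(\kappa,d)$ with $d<\infty$. Kräss, Weber and Zacher [3] later studied a modified condition with other dimension terms. For the classical condition, Zacher's 2026 survey [4] reports the results of [1, 2], and I know of no stronger ones.

### New results

Let $h$ be Pruitt's function [5], and define $\mathcal D$ by
$$h(r)=\int\min\Big(1,\frac{|x|^2}{r^2}\Big)\nu(dx),\qquad \mathcal D(\nu)=\int\frac{\nu(dx)}{h(|x|)} .$$

**Theorem 1.** *There is an absolute constant $c>0$ such that $d(\nu)\ge c\,\mathcal D(\nu)$ for every $\nu$. If $\int|x|^2d\nu=\infty$, then $d(\nu)=\infty$. If $\nu$ has infinite mass, then $CD(\kappa,d)$ fails for all $\kappa\in\mathbb R$ and $d<\infty$.*

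Call a kernel *radially non-increasing* if $k(x)=f(|x|)$ with $f$ non-increasing. For $i\ge0$ put
$$f_i=f(2^i),\qquad p_i=2^{in}f_i,\qquad T_i=\sum_{j\ge i}p_j,\qquad M_i=\sum_{j\le i}4^jp_j .$$
Throughout, sums over scales omit the indices with $p_i=0$. Define
$$\epsilon_i=\frac{4^iT_i^2}{p_iM_i},\qquad I_\ell=\{i:2^\ell\le T_i<2^{\ell+1}\},\qquad E_\ell=\sum_{i\in I_\ell}\epsilon_i,\qquad \mathcal N(k)=\sum_{\ell\in\mathbb Z}\min(1,E_\ell).$$

**Theorem 2 (main theorem).** *For every radially non-increasing kernel on $\mathbb Z^n$,*
$$c_n\,\mathcal N(k)\le d(k)\le C_n\,\mathcal N(k).$$
*When $\mathcal N(k)<\infty$, the inequality $(Lu(0))^2\le C_n\mathcal N(k)\Gamma_2(u)(0)$ holds for all $u$ with $\sum k|u|<\infty$.*

**Corollary 3.** *Let $k$ be radially non-increasing on $\mathbb Z^n$.*

**(a)** *$d(k)<\infty$ if and only if $\sum_i4^iT_i^2/p_i<\infty$.*

**(b)** *Let $\Phi_1(r)=r^2$, $\Phi_2(r)=r^2\log(2r)$, and $\Phi_n(r)=r^n$ for $n\ge3$. If $\sum k(x)\Phi_n(|x|)<\infty$, then $d(k)<\infty$. This implication becomes false if $\Phi_n$ is replaced by any non-decreasing $\Phi\ge0$ with $\liminf_{r\to\infty}\Phi(r)/\Phi_n(r)=0$.*

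**(c)** *If $n=1$, then $d(k)<\infty$ if and only if $\mu_2<\infty$. With absolute constants,*
$$c\,\mathcal D(k)\le d(k)\le C\,\mathcal D(k)\le 2C\Big(1+\log_2\frac{\mu_2}{|k|_1}\Big).$$
*The same holds for any $n$ if $f(s)\le A(r/s)^af(r)$ for $1\le r\le s$ with some $a>n-2$. Then $C$ depends on $n,a,A$.*

The bound in [1, Theorem 4.1] is at least $C\mu_2/|k|_1$, so (c) replaces a linear bound by a logarithmic one. For power kernels we also find the exact leading constant.

**Theorem 4.** *Let $k_\beta(x)=|x|^{-n-\beta}$ on $\mathbb Z^n$, with $\beta>0$. Then $d(k_\beta)<\infty$ if and only if $\beta>2$. As $\beta\downarrow2$,*
$$d(k_\beta)=\frac n2\log\frac1{\beta-2}+O_n\Big(\sqrt{\log\tfrac1{\beta-2}}\Big).$$

**Example.** Let $k=|x|^{-n-\beta}\mathbf 1_{|x|\le N}$, with $\beta\ge-n$ fixed and $N\to\infty$. Inserting $p_i=2^{-\beta i}\mathbf 1_{2^i\le N}$ into Theorem 2 gives:

| $\beta$ | $[-n,0)$ | $0$ | $(0,2)$ | $2$ | $(2,\infty)$ |
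|---|---|---|---|---|---|
| order of $d(k)$ | $1$ | $\log\log N$ | $\log N$ | $\log\log N$ | $1$ |

So the logarithm in (c) is sharp. The uniform kernel on $[-N,N]$ has bounded dimension, where [1] gives $2N$.

**Notation.** Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$. In Section 2 they are absolute.

## 2. Proof of Theorem 1

The function $h$ is positive and non-increasing, and $H(r)=r^2h(r)$ is non-decreasing. The limits $h(0+)$ and $H(\infty)$ are the mass and the second moment of $\nu$. Put $g_r(x)=\min(1,|x|/r)$, so that $\|g_r\|^2=h(r)$ in $L^2(\nu)$. Let $\pi$ be the image of $\nu(dx)/h(|x|)$ under $x\mapsto|x|$. Its total mass is $\mathcal D(\nu)$.

The scales in the next lemma are a variant of the discretizing sequences used for quasi-concave functions [6].

**Lemma 5.** *(i) If $0<a\le b<\infty$ and $\pi([a,b])\ge2(N-1)$, then there are $r_1<\dots<r_N$ in $[a,b]$ with*
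$$h(r_{i+1})\le \tfrac12h(r_i),\qquad H(r_{i+1})\ge2H(r_i).\tag{1}$$
*(ii) If $\int|x|^2d\nu=\infty$, then $\mathcal D(\nu)=\infty$. If $\nu$ has infinite mass, then $\pi((0,1])=\infty$.*

*Proof.* (i) We have $\nu(|x|\ge r)\le h(r)$ and $\int_{|x|\le s}|x|^2d\nu\le H(s)$. Hence
$$\pi([r,s])\le\min\Big(\frac{h(r)}{h(s)},\frac{H(s)}{H(r)}\Big).$$
Take $r_i=\min\{r\ge a:\pi([a,r])\ge2(i-1)\}$. Then $\pi([r_i,r_{i+1}])\ge2$, which gives (1).

(ii) The function $q_s=g_s^2/h(s)$ has $\nu$-integral $1$. Monotonicity of $h$ and $H$ gives $q_s(x)\le1/h(|x|)$.

If $H(\infty)=\infty$, then $q_s\to0$ pointwise as $s\to\infty$. By dominated convergence, $1/h(|x|)$ cannot be integrable.

If $h(0+)=\infty$, then $q_s\to0$ as $s\to0$. For $s\le1$ we also have $q_s\le1/h(1)$, which is integrable over $\{|x|>1\}$. So $1/h(|x|)$ cannot be integrable over $\{|x|\le1\}$. ∎

Fix a smooth concave $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Put $\phi(x)=\chi(|x|^2)$. The function $\phi$, its gradient and the operator norm of its Hessian are bounded by absolute constants. Therefore
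$$g_1^2\le\phi\lesssim g_1,\qquad|\delta\phi(x,y)|\lesssim\min(1,|x|,|y|,|x||y|)=g_1(x)g_1(y).$$
Given scales satisfying (1), take the test function
$$u(x)=\sum_{i=1}^N\frac{\phi(x/r_i)}{h(r_i)}.$$
Then $Lu(0)\ge N$ and
$$Q(u)\lesssim\sum_{i,j}\rho_{ij}^2,\qquad\rho_{ij}=\frac{\langle g_{r_i},g_{r_j}\rangle}{\|g_{r_i}\|\,\|g_{r_j}\|}.$$
For $i\le j$, split the inner product at $|x|=t$, where $t=r_{\lfloor(i+j)/2\rfloor}$. We have $\|g_{r_j}\mathbf 1_{|x|\le t}\|^2\le H(t)/r_j^2$ and $\|g_{r_i}\mathbf 1_{|x|>t}\|^2\le h(t)$. By Cauchy–Schwarz and (1),
$$\rho_{ij}\le\sqrt{H(t)/H(r_j)}+\sqrt{h(t)/h(r_i)}\le3\cdot2^{-(j-i)/4}.$$
Thus $Q(u)\lesssim N$, and so $d(\nu)\gtrsim N$. By Lemma 5(i) this applies whenever $2(N-1)<\mathcal D(\nu)$. This proves the first assertion, and Lemma 5(ii) gives the second.

If $\nu$ has infinite mass, Lemma 5 allows arbitrarily large $N$ with $r_N\le1$. By (1),
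$$\|u\|\lesssim\sum_i h(r_i)^{-1/2}\lesssim h(1)^{-1/2}.$$
So $\Gamma(u)(0)$ stays bounded, while $\Gamma_2(u)(0)\lesssim N$ and $(Lu(0))^2\ge N^2$. This contradicts every $CD(\kappa,d)$ with $d<\infty$. ∎

## 3. The upper bound in Theorem 2

From now on $k$ is radially non-increasing, and sets of points are subsets of $\mathbb Z^n$. Put
$$B_i=\{|x|\le2^i\},\qquad A_i=\{2^{i-1}<|x|\le2^i\}.$$
Then $|A_i|\asymp|B_i|\asymp2^{in}$. More generally, a closed Euclidean ball of radius $R\ge1/4$ that contains a lattice point contains $\asymp R^n$ of them.

We have $k\ge f_i$ on $A_i$, $k\le f_i$ outside $B_i$, and $p_{i+1}\le2^np_i$. Hence $T_0<\infty$ and
$$\sum_{y\in B_i}k(y)|y|^2\asymp M_i\asymp M_{i+1},\qquad\sum_{|x|>2^i}k(x)\lesssim T_i.\tag{2}$$

In this section we set $k(0)=f_0$, which changes neither $L$ nor $Q$. For $0<t\le f_0$, the set $K_t=\{k\ge t\}$ is of the form $\{|x|\le R\}$ with $R\ge1$.

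Let $\sum k|u|<\infty$ and $Q=Q(u)<\infty$. Passing to the even part of $u-u(0)$ preserves $Lu(0)$ and, by convexity, does not increase $Q$. So we assume that **$u$ is even and $u(0)=0$.**

### 3.1. Two quantities controlled by $Q$

Define
$$V(y)=\sum_x\min(k(x),k(y)),\qquad\mathcal E=\sum_{x,y}k(y)\min(k(x),k(y))\big(u(x+y)-u(x)\big)^2 .$$
Summing over $x\in A_j$ for $j\ge i$ shows that
$$V\gtrsim T_i\quad\text{on }B_i.\tag{3}$$

**Lemma 6.** *$\sum_yk(y)V(y)u(y)^2\lesssim Q$ and $\mathcal E\lesssim Q$.*

*Proof.* Since $u$ is even,
$$\delta u(x,y)+\delta u(x+y,-y)=-2u(y).$$
(The case $x=0$ is used in [1].) Hence $2u(y)^2\le\delta u(x,y)^2+\delta u(x+y,-y)^2$. Multiplying by $k(y)\min(k(x),k(x+y))$ and summing gives
$$\sum_yk(y)u(y)^2\sum_x\min(k(x),k(x+y))\le Q.$$
The inner sum equals $\int_0^{f_0}|K_t\cap(K_t-y)|\,dt$.

If $t\le k(y)$, then $y\in K_t=\{|x|\le R\}$. So $K_t\cap(K_t-y)$ contains $\{|x+y/2|\le R/2\}$. This set contains $0$, hence has $\gtrsim|K_t|$ points. The inner sum is therefore $\gtrsim\int_0^{k(y)}|K_t|\,dt=V(y)$.

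This proves the first bound. The second follows from $(u(x+y)-u(x))^2\le2\,\delta u(x,y)^2+2u(y)^2$. ∎

### 3.2. A Poincaré inequality

Write $S(B)=\sum_{x,x'\in B}(u(x)-u(x'))^2$. We use the standard path method. The paths must stay inside the ball, because $k$ may drop abruptly outside it.

**Lemma 7.** *Let $B$ be the set of lattice points of a closed Euclidean ball with any centre and radius at most $2^{i+1}$. Then*
$$M_i\,S(B)\lesssim2^{i(n+2)}\sum_{x\in B}\sum_{y\in B_i}k(y)\big(u(x+y)-u(x)\big)^2 .$$

*Proof.* Let $\eta(y)$ be the sum of $(u(x+y)-u(x))^2$ over all $x$ with $x,x+y\in B$. By convexity of the ball and Cauchy–Schwarz, $\eta(my)\le m^2\eta(y)$ for $m\in\mathbb N$.

If $y\cdot y'\ge0$, then for every $w\in\mathbb R^n$,
$$|w+y|^2+|w+y'|^2\le|w|^2+|w+y+y'|^2 .$$
So if $x$ and $x+y+y'$ lie in $B$, then so does one of $x+y$ and $x+y'$. It follows that $\eta(y+y')\le4\eta(y)+4\eta(y')$. Consequently, for lattice vectors $y_1,\dots,y_q$ in one closed orthant and integers $0\le m_j\le m$,
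$$\eta\Big(\sum_jm_jy_j\Big)\le4^qm^2\sum_j\eta(y_j).\tag{4}$$

Put $R=2^i$. We claim that for $1\le s\le R$,
$$S(B)=\sum_{|z|\le4R}\eta(z)\lesssim(R/s)^{n+2}\sum_{|y|\le s}\eta(y).\tag{5}$$
If $s<2\sqrt n$, write each $z$ in terms of signed unit vectors and apply (4).

Otherwise let $m=\lceil8R/s\rceil$, and use Hermite's identity in each coordinate:
$$z=\sum_{j=0}^{m-1}\Big\lfloor\frac{z+j(1,\dots,1)}m\Big\rfloor .$$
The summands take at most $2^n$ values $y$, all in one closed orthant. Each satisfies $\|y-z/m\|_\infty<1$, so $|y|\le s/2+\sqrt n\le s$. A given $y$ arises from at most $(2m)^n$ vectors $z$. Summing (4) over $z$ proves (5).

For $0<t\le f_0$, the set $K_t\cap B_i$ equals $\{|y|\le s\}$ for some $s\in[1,R]$. Since $\sum_{|y|\le s}|y|^2\lesssim s^{n+2}$, (5) gives
$$S(B)\sum_{y\in K_t\cap B_i}|y|^2\lesssim R^{n+2}\sum_{y\in K_t\cap B_i}\eta(y).$$
Integrate in $t$ and use (2). ∎

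### 3.3. Reduction to sequences

Let $U_i$ and $W_i$ be the sets of lattice points of the closed balls having as diameters the segments $[2^{i-1}e_1,2^ie_1]$ and $[2^{i-2}e_1,2^ie_1]$, respectively. Then $|U_i|\asymp2^{in}$ and $U_i\subset W_i\subset B_i$. Also $U_{i-1}\subset W_i$ for $i\ge1$, and each point lies in at most three of the $W_i$.

Let $a_i$ be the mean of $u$ over $U_i$. Put
$$m_i=\int_{f_{i+1}}^{f_i}|K_t|\,dt,\qquad b_i=\int_{f_{i+1}}^{f_i}\sum_{x\in K_t}(u(x)-a_i)\,dt,\qquad\omega_i=\frac{p_iM_i}{4^i}=\frac{T_i^2}{\epsilon_i}.$$
For $f_{i+1}<t\le f_i$ we have $B_i\subset K_t\subset B_{i+1}$, so $m_i\lesssim p_i$. The layer-cake formula gives
$$Lu(0)=\sum_i(m_ia_i+b_i).\tag{6}$$

**Lemma 8.** *Each of the following sums is $\lesssim Q$:*
$$\text{(i) }\sum_ip_iT_ia_i^2,\qquad\text{(ii) }\sum_{i\ge1}\omega_i(a_i-a_{i-1})^2,\qquad\text{(iii) }\sum_i\frac{b_i^2}{\epsilon_i},\qquad\text{(iv) }\sum_i\frac{T_i}{p_i}b_i^2 .$$

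*Proof.* (i) By (3), $p_iT_ia_i^2\lesssim\sum_{U_i}kVu^2$. Apply Lemma 6.

(ii) By Jensen's inequality, $(a_i-a_{i-1})^2\lesssim4^{-in}S(W_i)$. Lemma 7 gives
$$\omega_i(a_i-a_{i-1})^2\lesssim f_i\sum_{x\in W_i}\sum_{y\in B_i}k(y)(u(x+y)-u(x))^2 .$$
Here $f_i\le\min(k(x),k(y))$, so the sum over $i$ is $\lesssim\mathcal E\lesssim Q$.

(iii) Cauchy–Schwarz and Jensen give $b_i^2\lesssim p_i2^{-in}\int_{f_{i+1}}^{f_i}S(K_t)\,dt$. By Lemma 7 and $B_i\subset K_t$,
$$\sum_i\frac{M_i}{4^ip_i}b_i^2\lesssim\int_0^{f_0}\sum_{x,y\in K_t}k(y)(u(x+y)-u(x))^2\,dt=\mathcal E.\tag{7}$$
Since $T_i\ge p_i$, we have $1/\epsilon_i\le M_i/(4^ip_i)$, and (iii) follows.

(iv) Since $M_i\ge4^ip_i$, (7) gives $\sum b_i^2\lesssim Q$. By Cauchy–Schwarz and (3),
$$\frac{T_{i+1}}{p_i}b_i^2\lesssim p_iT_ia_i^2+\int_{f_{i+1}}^{f_i}\sum_{K_t}Vu^2\,dt .$$
The integrals add up to $\sum kVu^2$. Now use (i), Lemma 6 and $T_i=p_i+T_{i+1}$. ∎

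### 3.4. Summation over blocks

Assume $\mathcal N=\mathcal N(k)<\infty$. Each block $I_\ell$ is a finite interval of integers, and $\sum_{I_\ell}p_i/T_i\le2$. Call a block and its indices *heavy* if $E_\ell\ge1$, and *light* otherwise. There are at most $\mathcal N$ heavy blocks, and $\sum_{i\text{ light}}\epsilon_i\le\mathcal N$. The index $0$ is heavy, because $\epsilon_0=T_0^2/p_0^2\ge1$.

Apply Cauchy–Schwarz, with Lemma 8(iii) on light indices and Lemma 8(iv) on heavy ones. This gives
$$\sum_i|b_i|\lesssim\sqrt{\mathcal NQ}.\tag{8}$$

Let $J$ be a maximal interval of light indices, possibly infinite, and let $s=\min J$. Then $s-1$ is the last index of a heavy block, so there are at most $\mathcal N$ such intervals. Put
$$J'=\{i\in J:T_i>T_s/2\},\qquad G_J=\sum_{j\in J}T_j|a_j-a_{j-1}| .$$
We have $\sum_{J'}p_i/T_i\le2$. Either $J'=J$ or $\sum_{J'}p_i\ge T_s/2$, so in both cases $\sum_Jp_i\le2\sum_{J'}p_i$. Telescoping gives $\sum_Jp_i|a_i-a_s|\le G_J$. Hence
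$$\sum_Jp_i|a_i|\le G_J+2\sum_{J'}p_i|a_s|\le3G_J+2\sum_{J'}p_i|a_i| .$$

Let $Z$ be the union of the heavy blocks and all the sets $J'$. Then $\sum_Zp_i/T_i\le4\mathcal N$. By Cauchy–Schwarz and Lemma 8(i), (ii),
$$\sum_ip_i|a_i|\le2\sum_{i\in Z}p_i|a_i|+3\sum_{j\text{ light}}T_j|a_j-a_{j-1}|\lesssim\sqrt{\mathcal NQ}.$$
Together with (6) and (8), this proves $(Lu(0))^2\lesssim\mathcal NQ$. ∎

## 4. The lower bound in Theorem 2

Put
$$h_i=\sum_jp_j\min(1,4^{j-i})=4^{-i}M_i+T_{i+1}.$$
By (2), $h(|x|)\lesssim h_i$ on $A_i$. With Theorem 1 this gives
$$\sum_i\frac{p_i}{h_i}\lesssim\mathcal D(k)\lesssim d(k).\tag{9}$$

For $i\in I_\ell$ let $w_i=\epsilon_i/\max(1,E_\ell)$. Then $w_i\le\epsilon_i$, $\sum_{I_\ell}w_i\le1$ and $\sum_iw_i=\mathcal N(k)$. Call $i$ *good* if $T_{i+4}\ge T_i/2$, and *bad* otherwise.

**Bad indices.** Here $T_i<2(p_i+\dots+p_{i+3})\lesssim p_i\le4^{-i}M_i$. So $h_i\lesssim4^{-i}M_i$ and $\epsilon_i\lesssim4^ip_i/M_i\lesssim p_i/h_i$. By (9), $\sum_{i\text{ bad}}w_i\lesssim d(k)$.

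**Good indices.** Fix a non-empty finite set of good indices. In the rest of this section $i,j$ range over this set. Put $W=\sum w_i$ and $\alpha_i=w_i/T_i$.

Let $\theta$ be the continuous function that is $0$ on $[0,4]$, linear on $[4,8]$ and $1$ on $[8,\infty)$. Define
$$U(r)=\sum_i\alpha_i\theta(2^{-i}r),\qquad u(x)=U(|x|).$$
This is a test function on the lattice, and $Lu(0)\gtrsim\sum\alpha_iT_{i+4}\ge W/2$.

We claim that for $|y|\le|x|$,
$$|\delta u(x,y)|\le2\sum_{i:\,2^i<|y|}\alpha_i+\mathbf 1_{|y|\le|x|/2}\,|y|\sum_{i:\,2^{i+1}\le|x|\le2^{i+4}}2^{-i}\alpha_i .\tag{10}$$
Note that $U(4|y|)\le\sum_{2^i<|y|}\alpha_i$. If $|y|>|x|/2$, then $u(x+y)$, $u(x)$ and $u(y)$ all lie in $[0,U(4|y|)]$, which gives (10). If $|y|\le|x|/2$, the first term bounds $u(y)$. The second then bounds $|u(x+y)-u(x)|$, because $\theta$ is $1$-Lipschitz and $|x|/2\le|x+y|\le3|x|/2$.

The last sum in (10) has at most four terms. Squaring, summing and using (2), we obtain
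$$Q(u)\lesssim\sum_{i,j}\alpha_i\alpha_jT_{\max(i,j)}^2+\sum_i\alpha_i^24^{-i}p_iM_i\le2\sum_iw_i\sum_{j\ge i}w_j\frac{T_j}{T_i}+\sum_i\frac{w_i^2}{\epsilon_i}.$$
For $i\in I_\ell$, the inner sum is at most $\sum_{\ell'\le\ell}2^{\ell'+1-\ell}=4$. So $Q(u)\lesssim W$, and hence $d(k)\gtrsim W$. Exhausting the good indices completes the proof of Theorem 2. ∎

## 5. Proof of Corollary 3

**(a)** If the series converges, then $\mathcal N(k)\le\sum\epsilon_i<\infty$, because $M_i\ge p_0$.

Conversely, suppose $d(k)<\infty$. Then $\mathcal N(k)<\infty$, so there are only finitely many heavy indices and $\sum\epsilon_i<\infty$. By Theorem 1 and (2), $\sup_iM_i<\infty$. Hence $\sum4^iT_i^2/p_i=\sum\epsilon_iM_i<\infty$.

**An inequality for (b) and (c).** Suppose $p_j\le A2^{\gamma(j-i)}p_i$ for all $j\ge i$, where $\gamma\ge1$. Then for $i\le q\le\infty$,
$$\Big(\sum_{j=i}^qp_j\Big)^2\le2\sum_{j=i}^qp_j\sum_{j'=i}^jp_{j'}\le4Ap_i\sum_{j=i}^q2^{\gamma(j-i)}p_j.\tag{11}$$

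**(b)** Inequality (11) always applies with $A=1$ and $\gamma=n$. It gives
$$\sum_i\frac{4^iT_i^2}{p_i}\le4\sum_jp_j2^{nj}\sum_{i\le j}2^{(2-n)i}\asymp\sum_jp_j\Phi_n(2^j)\lesssim\sum_xk(x)\Phi_n(|x|).$$
Sufficiency now follows from (a).

Let $\Phi$ be as in the statement. By monotonicity of $\Phi$ and doubling of $\Phi_n$, we have $\liminf_j\Phi(2^j)/\Phi_n(2^j)=0$. We choose integers $-1=j_0<j_1<\cdots$ and set $f=c_m$ on $(2^{j_{m-1}},2^{j_m}]$, where
$$c_m^{-1}=4^{nj_m}\sum_{j_{m-1}<i\le j_m}2^{(2-n)i}.$$
For fixed $j_{m-1}$ we have $c_m2^{nj_m}\le C(n,j_{m-1})/\Phi_n(2^{j_m})$. So the $j_m$ can be chosen inductively such that $(c_m)$ decreases and
$$c_m2^{nj_m}\big(1+\Phi(2^{j_m})\big)\le2^{-m}.$$
Then $k$ is a radially non-increasing kernel with $\sum k(x)\Phi(|x|)<\infty$.

For $j_{m-1}<i\le j_m$ we have $p_i=c_m2^{ni}$ and $T_i\ge c_m2^{nj_m}$. So each such range contributes at least $1$ to the series in (a), and $d(k)=\infty$.

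**(c)** For $n=1$ the decay hypothesis holds with $a=0$ and $A=1$. In general it makes (11) available with $\gamma=\max(1,n-a)<2$.

Fix a non-empty block $I_\ell$. Let $\tau_\ell$ be the sum of $p_j/h_j$ over $I_\ell\cup I_{\ell-1}\cup I_{\ell-2}$. We show that
$$\min(1,E_\ell)\le C(A,\gamma)\,\tau_\ell.\tag{12}$$
We may assume $\tau_\ell\le1/8$. Note that $h_j$ is non-increasing and $4^jh_j$ is non-decreasing.

Let $q=\max\{j:T_j\ge2^{\ell-1}\}$ and $q'=\max\{j:T_j\ge2^{\ell-2}\}$. Then
$$T_q\le2\sum_{j=q}^{q'}p_j\le2\tau_\ell h_q\le h_q/4.$$
For $i\in I_\ell$ it follows that
$$4^qh_q=M_i+\sum_{i<j\le q}4^jp_j+4^qT_{q+1}\le M_i+\big(\tfrac18+\tfrac14\big)4^qh_q .$$
So $4^jh_j\le2M_i$ for all $j\le q$. Since $T_i\le2\sum_{j=i}^qp_j$, (11) gives
$$\epsilon_i\le16A\sum_{j=i}^q2^{(\gamma-2)(j-i)}\frac{4^jp_j}{M_i}\le32A\sum_{j=i}^q2^{(\gamma-2)(j-i)}\frac{p_j}{h_j}.$$
Summing over $i\in I_\ell$ proves (12). Summing (12) over $\ell$ and using (9) gives $\mathcal N(k)\le C\mathcal D(k)$. Theorems 1 and 2 now give $c\mathcal D(k)\le d(k)\le C\mathcal D(k)$.

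For a lattice kernel, $\pi$ is carried by $[1,\infty)$, $H(1)=|k|_1$ and $H(\infty)=\mu_2$. By Lemma 5(i), $2(N-1)<\mathcal D(k)$ implies $2^{N-1}\le\mu_2/|k|_1$. Hence $\mathcal D(k)\le2+2\log_2(\mu_2/|k|_1)$. Necessity of $\mu_2<\infty$ is part of Theorem 1. ∎

## 6. Proof of Theorem 4

Here $T_i$ is a constant multiple of $p_i=2^{-\beta i}$, so the first assertion follows from Corollary 3(a).

Now let $k=k_\beta$ with $\beta=2+\varepsilon$ and $0<\varepsilon\le1$. Implied constants are independent of $\varepsilon$. Let $\sigma$ be the area of the unit sphere in $\mathbb R^n$. For $|x|\ge1$ put
$$\lambda(x)=1+\int_1^{|x|}s^{-1-\varepsilon}ds,\qquad\Lambda=\log(1+1/\varepsilon).$$
Then $|\nabla^j\lambda|\lesssim|x|^{-j}$ for $j=1,2$.

The functions $|x|^{-n-\varepsilon}\lambda^{-q}$, for $q=0,1,2$, have gradient $O(|x|^{-n-1})$. So their sums over $\{1\le|x|\le r\}$ differ from their integrals by $O(1)$. This gives
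$$\sum_{x\ne0}\frac{k(x)|x|^2}{\lambda(x)}=\sigma\Lambda+O(1),\qquad\sum_{x\ne0}\frac{k(x)|x|^2}{\lambda(x)^2}=O(1).\tag{13}$$
Using also the symmetries of $\mathbb Z^n$, for $c\in[\frac13,1]$ we get
$$\sum_{0<|y|\le c|x|}k(y)\,yy^{\mathsf T}=\frac{\sigma\lambda(x)+O(1)}n\,\mathrm{Id}.\tag{14}$$

Define $F(x,y)=F(y,x)=x\cdot y/\lambda(x)$ when $0<|y|\le|x|/2$, and $F=0$ on all remaining pairs. In $\ell^2(k\otimes k)$, (13) and (14) give
$$\|F\|^2=\frac{2\sigma^2}n\Lambda+O(1).\tag{15}$$

**Lower bound.** Let $v(x)=|x|^2/\lambda(x)$ and $v(0)=0$. By (13), $Lv(0)=\sigma\Lambda+O(1)$. Also $\nabla v=2x/\lambda+O(|x|/\lambda^2)$ and $\nabla^2v=O(1/\lambda)$. For $0<|y|\le|x|$ it follows that
$$|\delta v(x,y)-2F(x,y)|\lesssim\frac{|x||y|}{\lambda(x)^2}+\frac{|y|^2}{\lambda(y)} .$$
Indeed, use Taylor's formula if $|y|\le|x|/2$, and otherwise bound the three values of $v$ separately.

By (13), (14) and $\sum_{|x|\ge r}k(x)\lesssim r^{-2}$, we get $\|\delta v-2F\|=O(1)$. Hence
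$$\frac{(Lv(0))^2}{\Gamma_2(v)(0)}=\frac{(\sigma\Lambda+O(1))^2}{(\|F\|+O(1))^2}=\frac n2\Lambda+O(\sqrt\Lambda).$$
To pass to test functions, extend $v$ smoothly into the unit ball, keeping $v(0)=0$. Set $v_R=v\,(1-\phi(\cdot/R))$, with $\phi$ from Section 2. The Hessians of $v_R$ are bounded uniformly in $R\ge1$, so $|\delta v_R(x,y)|\le C|x||y|$. Since $\mu_2<\infty$, dominated convergence gives $Lv_R(0)\to Lv(0)$ and $Q(v_R)\to Q(v)$.

**Upper bound.** It suffices to consider bounded even $u$ with $u(0)=0$. We use the notation of Section 3, and first prove the Hardy inequality
$$\sum_{x\ne0}k(x)\frac{\lambda(x)}{|x|^2}u(x)^2\lesssim Q.\tag{16}$$
We have $M_i=\sum_{j\le i}2^{-\varepsilon j}\asymp\lambda$ on $A_i$. So the left side of (16) is
$$\lesssim\sum_i\omega_i2^{-in}\sum_{B_i}u^2\lesssim\sum_i\omega_ia_i^2+\sum_i\omega_i4^{-in}S(B_i).$$
Since $\sum_{i:\,x,y\in B_i}f_i\le2\min(k(x),k(y))$, Lemma 7 shows that the last sum is $\lesssim\mathcal E\lesssim Q$. Moreover $\omega_{i+1}\le\omega_i/8$, so
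$$\sum_i\omega_ia_i^2\le\omega_0a_0^2+2\sum_{i\ge1}\omega_i(a_i-a_{i-1})^2+\tfrac14\sum_i\omega_ia_i^2 .$$
The last term is finite and can be absorbed. Since $\omega_0\le p_0T_0$, Lemma 8(i), (ii) give (16).

Put $X(x)=k(x)x/\lambda(x)$. In $\langle F,\delta u\rangle$ the terms with $u(x)$ and $u(y)$ cancel, because $F$ is odd in each variable. Hence
$$\langle F,\delta u\rangle=2\sum_{z\ne0}u(z)Y(z),\qquad Y(z)=\sum_{y:\,0<|y|\le|z-y|/2}k(y)\,X(z-y)\cdot y .$$
The range of $y$ contains $\{0<|y|\le|z|/3\}$, and $|z-y|\ge2|z|/3$ throughout the range. Also
$$|\nabla^jX(x)|\lesssim|x|^{1-j}\frac{k(x)}{\lambda(x)}\quad(j\le2),\qquad\operatorname{div}X=-\frac{\beta k}\lambda+O\Big(\frac k{\lambda^2}\Big).$$

The terms with $|y|>|z|/3$ contribute $O(k(z)/\lambda(z))$, because $\sum_{|y|>|z|/3}k(y)|y|\lesssim1/|z|$.

In the other terms, expand $X$ at $z$. The constant term cancels by symmetry, and the linear term is evaluated by (14). The remainder is $O(k(z)/\lambda(z))$, because $\sum_{|y|\le|z|}k(y)|y|^3\lesssim|z|$. Therefore
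$$Y=-\frac{\sigma\lambda+O(1)}n\operatorname{div}X+O\Big(\frac k\lambda\Big)=\frac{\beta\sigma}nk+O\Big(\frac k\lambda\Big).$$

By Cauchy–Schwarz, (13) and (16), we have $\sum k|u|/\lambda\lesssim\sqrt Q$. Thus
$$\frac{2\beta\sigma}n|Lu(0)|\le\big(\|F\|+O(1)\big)\sqrt Q .$$
Using $\beta\ge2$, $Q=4\Gamma_2(u)(0)$ and (15), we obtain $d(k_\beta)\le\frac n2\Lambda+O(\sqrt\Lambda)$. Since $\Lambda=\log\frac1{\beta-2}+O(1)$, the theorem follows. ∎
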